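\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Hp{{\mathbb H}}
\newcommand\OC{{\overline{\mathbb C}}}
\DeclareMathOperator{\area}{area}
\newtheorem*{definition}{Definition}

\title[A parabolic surface with least mean excess]%
{A parabolic surface with the mean excess\\ of the modular function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevanlinna asked whether a simply connected surface whose Speiser graph has
negative mean excess must be hyperbolic. Benjamini, Merenkov and Schramm
showed that it need not be. We give a short proof, in which the surface is
obtained from the modular function by one conformal map and one reflection.
It is parabolic, is branched over three points, and has mean excess exactly
$-1$, the least possible value. We also give a short proof of the companion
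result on parabolic surfaces of non-positive curvature, with a real analytic
metric.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By uniformization, a noncompact simply connected Riemann surface is a
conformal copy of the plane $\C$ or of the unit disc. It is called
\emph{parabolic} in the first case and \emph{hyperbolic} in the second.
Suppose that $X$ is a topological plane and that $\psi$ is a continuous, open
and discrete map from $X$ to the Riemann sphere $\OC$. Exactly one conformal
structure on $X$ makes $\psi$ meromorphic, and the type problem asks which of
the two cases occurs. In particular, if $\psi$ is a nonconstant meromorphic
function in $\C$, then $(\C,\psi)$ is parabolic.

\begin{definition}
Let $a_1,\dots,a_q\in\OC$ be distinct. We write
$(X,\psi)\in F_q=F(a_1,\dots,a_q)$ when $\psi$ is an unbranched covering over
$\OC\setminus\{a_1,\dots,a_q\}$.
\end{definition}

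Such a surface is described by a graph; see~\cite{Nev}. A Jordan curve
through $a_1,\dots,a_q$, the \emph{base curve}, cuts the sphere into two
$q$-gons. Their lifts, which we call \emph{cells}, tile $X$. The
\emph{Speiser graph} $\Gamma$ is dual to this tiling: it has a vertex in each
cell and an edge across each side. A vertex $v$ lies on $q$ faces of
$\Gamma$, one for each corner of its cell. Writing $2k_f\le\infty$ for the
number of edges of a face $f$, one defines the \emph{excess} of $v$ by
\begin{equation}\label{E:excess}
E(v)=2-\sum_{f}\Bigl(1-\frac1{k_f}\Bigr)=2-q+\sum_f\frac1{k_f},
\end{equation}
where $f$ runs over these $q$ faces. Now average $E$ over the combinatorial
ball $B(v_0,r)$ about a base vertex $v_0$. The upper and lower limits of the
average as $r\to\infty$ are denoted by $\overline E_m$ and $\underline E_m$.
When they agree, their value is the \emph{mean excess} $E_m$.

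By~\eqref{E:excess}, the mean excess is never below $2-q$. For $q\ge3$ this
value is attained by the universal covering of the $q$ times punctured
sphere, which is hyperbolic. For $q=3$ that covering is the modular function.

\medskip\noindent{\bf Nevanlinna's Problem} (see~\cite[p.~312]{Nev}).
Is every surface with $\underline E_m\ge0$ parabolic? Is every surface with
$\overline E_m<0$ hyperbolic?
\medskip

Both answers are negative. The first is due to Teichm\"uller~\cite{Tei}, and
the second to Benjamini, Merenkov and Schramm~\cite{BMS}. They take a tree
with one end and exponential growth, and replace its vertices by planar graphs
of two kinds. Parabolicity comes from Doyle's criterion~\cite{Doy} or from
extremal length. A parameter is then taken large so that negative excess
outweighs positive excess, and is finally allowed to vary along the tree so
that $E_m$ exists. Merenkov's thesis~\cite{Mer} contains further examples, and
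gives $\overline E_m<0$ in the class $F_3$.

We prove the theorem of~\cite{BMS} in the following sharp form.
\emph{There is a parabolic surface in $F_3$ whose mean excess exists and
equals $-1$, for every base vertex. The same holds in $F_q$ for each $q\ge3$,
with $2-q$ in place of $-1$.}

The idea of starting from a one-ended tree of exponential growth is taken
from~\cite{BMS}. The way we turn the tree into a meromorphic function is also
known. He and Zhang~\cite{HZ} and Tang et al.~\cite{Tang} used it for a
different question of Nevanlinna, on functions of bounded type.
Eremenko~\cite{Ere} described the Speiser graphs that arise in this way and
pointed out that they are parabolic. The argument is brief, and we give it in
full. What we add is a choice of tree for which the mean excess can be read
off at once. No type criterion is needed, and there is no parameter to adjust.

It is also shown in~\cite{BMS} that a complete parabolic plane of non-positive
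curvature can have average curvature below a negative constant in all discs
about one point. Section~\ref{S:curv} gives a short proof of this.

\section{The counterexample}\label{S:example}

The Speiser graph of the modular function is a $3$-regular tree, with $E=-1$
at every vertex. We shall prune a branch of this tree fast enough that only
one end survives, but so slowly that most of the remaining vertices are far
from any cut.

Let $\Delta$ be the ideal triangle with corners $0,1,\infty$ in the upper
half-plane $\Hp=\{x+iy:y>0\}$. Repeated reflections in the sides produce a
tiling of $\Hp$ by ideal triangles, which we call \emph{tiles}. The modular
function $\lambda$ is holomorphic in $\Hp$ and maps each tile conformally onto
the upper or the lower half-plane, adjacent tiles going to opposite
half-planes. On each tile it extends to a homeomorphism of the closures in
$\OC$ which takes the corners to $0,1,\infty$. See~\cite[Chapter~7]{Ahl}.

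The tiles in the quadrant $x>0$ form a binary tree with root $\Delta$: the
children of the tile with corners $a<b<c\le\infty$ are its neighbors across
the sides $ab$ and $bc$. Number the tiles of generation $n\ge0$ from right to
left by $1,\dots,2^n$. Thus tile number $1$ is $\Delta+n$, and the children of
tile number $l$ have numbers $2l-1$ and $2l$. Let $T_n$ consist of the first
$$
N_n=\bigl\lceil 2^n/(n+1)\bigr\rceil
$$
tiles of generation $n$, and put $T=\bigcup_nT_n$. All we need to know about
these positive integers is that
\begin{equation}\label{E:N}
N_{n+1}\le 2N_n,\qquad N_n/2^n\to0,\qquad N_{n+1}/N_n\to2 .
\end{equation}

By the first property, $T$ contains the ancestors of each of its tiles. By the
second, for fixed $j$ and large $n$ we have $N_n\le2^{n-j}$, so the tiles of
$T_n$ all descend from $\Delta+j$ and lie in $\{x\ge j\}$. Hence each strip
$j\le x\le j+1$ contains only finitely many tiles of $T$.

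Let $\Omega$ be the interior of the union of the closed tiles of $T$. The
tiles $\Delta+j$ fill the part of the quadrant above a chain of semicircles,
and adding a further child replaces one semicircle by two. This happens
finitely often in each strip. So $\Omega$ is the part of the quadrant above a
chain of semicircles with endpoints $0=x_0<x_1<\cdots\to\infty$. In
particular, $\Omega$ is a Jordan domain in $\OC$. The tiles of $T$ at each
$x_j$ form a finite fan, so $\lambda|_\Omega$ extends to a continuous map
$\overline\Omega\setminus\{\infty\}\to\OC$, with boundary values in
$\R\cup\{\infty\}$.

A conformal map between Jordan domains extends to a homeomorphism of their
closures (Carath\'eodory's theorem, \cite[Theorem~2.6]{Pom}). Choose a
conformal map $\varphi$ of $\Hp$ onto $\Omega$ with $\varphi(\infty)=\infty$,
and set
$$
\psi=\lambda\circ\varphi .
$$
Then $\psi:\Hp\cup\R\to\OC$ is continuous and maps $\R$ into
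$\R\cup\{\infty\}$. By Schwarz reflection, applied to $1/\psi$ near the points
where $\psi=\infty$, it extends to a meromorphic function in $\C$. Our surface
is $(\C,\psi)$, and it is parabolic by construction.

We next identify its Speiser graph. The preimages under $\varphi$ of the tiles
of $T$, together with their mirror images in $\R$, form a locally finite
tiling of $\C$. The function $\psi$ maps each piece homeomorphically onto a
half-plane, with corners going to $0,1,\infty$, and it maps the two pieces
along any side onto opposite half-planes. Therefore
$(\C,\psi)\in F(0,1,\infty)$, and the pieces are its cells for the base curve
$\R\cup\{\infty\}$. So $\Gamma$ consists of the tree $T$, a mirror copy $T^*$,
and an edge from $t$ to $t^*$ for each side of $t\in T$ that lies on
$\partial\Omega$. A corner shared by exactly $k$ tiles of $T$ gives a face
with $2k$ edges; this includes the corner $\infty$, where $k=\infty$. Hence
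\begin{equation}\label{E:tile}
E(t)=E(t^*)=-1+\frac1{k_1}+\frac1{k_2}+\frac1{k_3},
\end{equation}
where $k_1,k_2,k_3$ count the tiles of $T$ at the three corners of $t$.

It remains to average. Fix an integer $s\ge1$, and suppose that $t\in T_n$ has
number at most $2^{-s}N_{n+s}$. Then all its descendants in the next $s$
generations belong to $T$. Every corner of a tile is a corner of one of its
children, so $k_1,k_2,k_3\ge s$ and $E(t)+1\le3/s$. For the other tiles of
$T_n$ we use $E(t)+1\le3$. Thus
$$
0\le\frac1{N_n}\sum_{t\in T_n}\bigl(E(t)+1\bigr)
\le\frac3s+3\Bigl(1-\frac{\lfloor2^{-s}N_{n+s}\rfloor}{N_n}\Bigr).
$$
The last term tends to $0$ as $n\to\infty$, by the third property
in~\eqref{E:N}. Since $s$ is arbitrary, the average of $E$ over $T_n$ tends
to~$-1$.

Take $v_0=\Delta$ as base vertex. It is adjacent to $\Delta^*$, because its
side on the imaginary axis lies on $\partial\Omega$. An edge of $\Gamma$
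either changes the generation by one or passes between $T$ and $T^*$, and
never does both. So the sphere of radius $r\ge1$ about $v_0$ is
$T_r\cup T_{r-1}^*$. The averages of $E$ over these spheres tend to $-1$, and
hence so do the averages over balls. This proves that $E_m=-1$, and the
counterexample is complete.

Two observations give the rest of the statement in the introduction. First,
let $v$ be a vertex at distance $d$ from $v_0$. Then
$B(v,r)\subset B(v_0,r+d)\subset B(v,r+2d)$, and the last ball has at most
$4^{2d}$ times as many vertices as the first. As $E+1\ge0$, its average over
$B(v,r)$ is at most $4^{2d}$ times its average over $B(v_0,r+d)$. So $E_m=-1$
for the base vertex $v$ as well.

Second, for $q>3$ let $\Delta$ be the ideal $q$-gon with corners $\infty$ and
$j/(q-2)$, $0\le j\le q-2$. Let $\lambda$ be a conformal map of $\Delta$ onto
$\Hp$, continued by reflection, and let $a_1,\dots,a_q$ be the images of the
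corners. Each tile now has $q-1$ children, and we keep the first
$N_n=\lceil(q-1)^n/(n+1)\rceil$ tiles of generation $n$. Then \eqref{E:N}
holds with $q-1$ in place of $2$, the right side of~\eqref{E:tile} becomes
$2-q+1/k_1+\dots+1/k_q$, and the same proof gives a parabolic surface with
$E_m=2-q$. The points $a_j$ may be moved to any distinct positions by
composing $\psi$ with an orientation preserving diffeomorphism of $\OC$. This
preserves the graph. It also preserves the type, since the plane and the disc
are not quasiconformally equivalent.

\section{A negative curvature example}\label{S:curv}

We now exhibit a complete, simply connected, parabolic surface $Y$ of curvature
$K<0$, a point $a\in Y$ and a constant $\epsilon>0$ such that the discs
$D(a,r)$ satisfy
\begin{equation}\label{E:curv}
\int_{D(a,r)}K\,dA<-\epsilon\,\area D(a,r)\qquad\text{for all }r>0 .
\end{equation}
The example in~\cite{BMS} is a hyperbolic horodisc glued to a flat surface.
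Ours is a real analytic version of it, and we bound the area by means of a
single Lipschitz function.

Let $Y$ be $\R^2$ with the metric
$$
g(y)^2dx^2+dy^2,\qquad g(y)=\log(1+e^y),
$$
and let $a=(0,0)$. We have $0<g''<g'\le g\le\min(e^y,1+|y|)$. The area element
is $dA=g\,dx\,dy$, and $K=-g''/g$ lies in $(-1,0)$. Along a path of finite
length $y$ is bounded, so $g$ is bounded away from $0$ and $x$ is bounded too.
Thus $Y$ is complete. The map $(x,y)\mapsto x+i\int_0^ydt/g(t)$ is a conformal
bijection onto $\C$, since $g(t)\le1+|t|$. Thus $Y$ is parabolic.

To estimate the area we imitate a Busemann function of the hyperbolic plane.
Put
$$
b(y)=2\int_y^\infty\frac{dt}{g(t)^2},\qquad S=x^2+b(y),\qquad u=y+\log S .
$$
The integral converges because $g(t)>t$. From $g'\le g$ we get
$b\ge\int_y^\infty2g'g^{-3}\,dt=g^{-2}$. Hence, in the metric of $Y$,
$$
|\nabla u|^2=\Bigl(1-\frac2{g^2S}\Bigr)^2+\frac{4x^2}{g^2S^2}
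=1-\frac{4\,(b-g^{-2})}{g^2S^2}\le1 .
$$
On $D(a,r)$ we therefore have $u<u(a)+r$, and so $x^2<b(0)\,e^{r-y}$. It
follows that
\begin{equation}\label{E:area}
\area D(a,r)\le2\sqrt{b(0)}\;e^{r/2}\int_{-\infty}^\infty e^{-y/2}g(y)\,dy
=C\,e^{r/2},
\end{equation}
where $C<\infty$ by the upper bounds on $g$.

Now let $r=2h+1$ with $h\ge1$. A point with $|x|<e^h$ and $-1\le y\le0$ can be
reached from $a$ by going down to height $-h$, then horizontally, and then up.
Since $g(-h)\le e^{-h}$, this path is shorter than $r$. Integrating
$-K\,dA=g''\,dx\,dy$ over the rectangle of such points, we obtain
$$
-\int_{D(a,r)}K\,dA\ge2e^h\bigl(g'(0)-g'(-1)\bigr)=c\,e^{r/2},
$$
with $c>0$. Together with~\eqref{E:area}, this gives~\eqref{E:curv} for
$r\ge3$ and any $\epsilon<c/C$. The smaller discs lie in the strip $|y|\le3$,
where $K$ has a negative maximum. After decreasing $\epsilon$ if necessary,
\eqref{E:curv} holds for them too.

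\end{document}
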